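\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathrm H}
\newcommand{\SSS}{\mathfrak S}
\newcommand{\MM}{\mathfrak M}
\newcommand{\NN}{\mathfrak N}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Rea}{Re}
\title{The Goldbach exceptional set:\\
a short proof of the exponent \(1/2\)\\
from any zero-free half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that no Dirichlet \(L\)-function vanishes in \(\Rea s>\theta\),
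for some fixed \(\theta<1\). Pintz and Alth\"ofer showed that at most
\(O(X^{7/12+\varepsilon})\) even integers up to \(X\) then fail to be
sums of two primes. We give a short, self-contained proof of the
stronger bound \(O(X^{1/2+\varepsilon})\), which also contains their
refinement for \(\theta\leq2/3\). Li and Liu have reached the exponent
\(1/2\) for \(\theta<11/12\) by a considerably longer argument.
Our proof uses Vaughan's identity, a count of lattice points, and
Plancherel's theorem. It needs no zero-density theorem, no explicit
formula, and no large-values theorem for Dirichlet polynomials.
\end{abstract}

\section{Introduction and results}

The exceptions to Goldbach's conjecture are counted by
\[
 E(X)=\#\{4\leq n\leq X:\ n\text{ is even and not a sum of two primes}\}.
\]
Hardy and Littlewood \cite{HL} deduced \(E(X)\ll X^{1/2+\varepsilon}\)
from the generalized Riemann hypothesis. The first unconditional
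exponent below one is due to Montgomery and Vaughan \cite{MV}.
Later work lowered it to \(0.72\) (Pintz \cite{P2}) and to
\(0.7\) (Zhao \cite{Zhao}).

Recent progress starts from a weak form of the Riemann hypothesis.
Given \(1/2\leq\theta<1\), we say that \(\HH_\theta\) holds if
\begin{equation}\label{eq:hyp}
 L(s,\chi)\neq0\quad\text{for \(\Rea s>\theta\) and all Dirichlet
 characters \(\chi\).}
\end{equation}
Principal characters are included. Restricting to primitive characters
gives the same hypothesis, since the extra Euler factors vanish only on
\(\Rea s=0\).

Pintz and Alth\"ofer \cite[Theorem~1]{PA} proved that \(\HH_\theta\)
implies \(E(X)\ll X^{7/12+\varepsilon}\). They used Pintz's explicit
formula \cite{P1} on the major arcs and the theorem of Maynard, Pandey,
and Radziwi{\l}{\l} \cite{MPR} on the minor arcs. For
\(\theta\leq2/3\), a second argument \cite[Theorem~3]{PA} replaces
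\(7/12\) by
\begin{equation}\label{eq:refined}
 \frac{\theta(5-4\theta)}{2(2-\theta)}\in\Bigl[\frac12,\frac7{12}\Bigr].
\end{equation}
Li and Liu \cite{LL} then obtained \(E(X)\ll X^{1/2}(\log X)^{100}\)
for \(\theta<11/12\). All three proofs depend on zero-density theorems.
We prove the following without them.

\begin{theorem}[Any zero-free half-plane]\label{thm:main}
Let \(1/2\leq\theta<1\) and \(\varepsilon>0\). If \(\HH_\theta\) holds,
then
\[
 E(X)\ll_{\theta,\varepsilon}X^{1/2+\varepsilon}.
\]
\end{theorem}

By \eqref{eq:refined}, this contains both theorems of \cite{PA} in their
full ranges. For \(\theta<11/12\) it has the exponent of \cite{LL},
but with \(X^\varepsilon\) in place of their power of \(\log X\).

\begin{corollary}[The boundary \(7/8\)]\label{cor:OAI}
Granting \(\HH_{7/8}\), as stated in the OpenAI preprint \cite{OAI},
one has \(E(X)\ll_\varepsilon X^{1/2+\varepsilon}\).
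\end{corollary}

The preprint \cite{OAI} is used for this corollary and nowhere else.

The simplification comes from not estimating the Type~II sum at
individual points. We estimate its integral against an arbitrary
function instead (Proposition~\ref{prop:bilinear}). After Cauchy's
inequality, two frequencies \(\alpha\approx a/q\) and
\(\alpha'\approx a'/q'\) interact through the solutions of
\(\alpha m\approx\alpha'm'\pmod1\). Elementary counting disposes of all
solutions except those with \(am/q\equiv a'm'/q'\pmod1\) exactly.
These can be treated one modulus at a time, and any power saving in
sums of \(\mu(m)\chi(m)m^{-it}\) is enough for them.

\section{Major and minor arcs}\label{sec:arcs}

From now on \(\HH_\theta\) is assumed and \(X\) is large.
Estimates containing \(\eta\) hold for every sufficiently small
\(\eta>0\), so we may replace a multiple of \(\eta\) by \(\eta\).
Implied constants may depend on \(\theta\), \(\eta\), and the
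parameter \(\delta\) introduced below. We use the divisor bound
\(\tau(n)\ll n^\eta\) freely. The notation \(m\sim M\) means
\(M<m\leq2M\), and \(\|x\|\) is the distance from \(x\) to \(\ZZ\).
With \(\TT=\RR/\ZZ\) and \(e(x)=e^{2\pi ix}\), set
\[
 S(\alpha)=\sum_{k\leq X}\Lambda(k)e(k\alpha),\qquad
 R(n)=\sum_{k+k'=n}\Lambda(k)\Lambda(k')
     =\int_\TT S(\alpha)^2e(-n\alpha)\dd\alpha\quad(n\leq X).
\]

\subsection{What the zero-free half-plane supplies}

The hypothesis enters only through two classical bounds. We recall
Littlewood's argument for them; compare \cite[\S\S14.2, 14.25]{Tit}.

\begin{lemma}\label{lem:classical}
For \(y\geq1\), \(t\in\RR\), and every character \(\chi\bmod q\),
\begin{align}
 \sum_{k\leq y}\mu(k)\chi(k)k^{-it}
   &\ll y^\theta\bigl(qy(|t|+2)\bigr)^\eta,\label{eq:mu}\\
 \sum_{k\leq y}\Lambda(k)\chi(k)
   &=\mathbf 1_{\chi\text{ principal}}\,y
      +O\bigl(y^\theta(qy)^\eta\bigr).\label{eq:psi}
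\end{align}
\end{lemma}

\begin{proof}
Let \(f(s)=L(s,\chi)\), multiplied by \(1-1/s\) if \(\chi\) is
principal. In \(\Rea s>\theta\) the function \(f\) is holomorphic,
nonzero, and \(O(q|s|)\), and it has a logarithm which is bounded for
\(\Rea s\geq3/2\). Put \(\lambda=\log(q(|t|+3))\) and consider discs
centred at \(2+it\). The Borel--Carath\'eodory theorem gives
\(\log f\ll\lambda\) up to radius \(2-\theta-\eta/2\). Up to radius
\(2-\theta-\eta\), Cauchy's estimate then gives \(f'/f\ll\lambda\), and
the three-circles theorem with inner radius \(1/2\) gives
\(\log f\ll\lambda^\kappa\) for some \(\kappa=\kappa(\theta,\eta)<1\).
Hence \(1/L\) and \(f'/f\) are \(O((q(|t|+2))^\eta)\) at
\(s=\sigma+it\) whenever \(\sigma\geq\theta+\eta\). Both assertions
follow from Perron's formula, truncated at height \(y+1\), on moving
the contour to \(\Rea s=\theta+\eta\).
\end{proof}

\subsection{Vaughan's identity and the Type I model}

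Let subscripts denote restriction of the support. We take Vaughan's
identity \cite{Vau} with unequal parameters:
\[
 \Lambda=\Lambda_{\leq V}+\mu_{\leq U}*\log
   -\mu_{\leq U}*\Lambda_{\leq V}*1+\mu_{>U}*b,
 \qquad U=X^{1/4},\quad V=X^{1/2},
\]
where \(b=\Lambda_{>V}*1\). Thus \(0\leq b(n)\leq\log n\), and
\(b(n)=0\) for \(n\leq X^{1/2}\). The last term contributes to
\(S(\alpha)\) the Type~II sum
\begin{equation}\label{eq:B}
 B(\alpha)=\sum_{X^{1/4}<m\leq X^{1/2}}\mu(m)
            \sum_{n\leq X/m}b(n)e(\alpha mn).
\end{equation}
The parameters are chosen so that the shorter variable always carries
the M\"obius function. The first term contributes \(O(X^{1/2})\).
The middle two contribute \(\sum_{d\leq X^{3/4}}A_d(\alpha)\), where
\[
 A_d(\alpha)=\sum_{\ell\leq X/d}
   \bigl(\mu_{\leq U}(d)\log\ell-(\mu_{\leq U}*\Lambda_{\leq V})(d)\bigr)
   e(\alpha d\ell)
 \ll\min\Bigl(\frac Xd,\frac1{\|d\alpha\|}\Bigr)\log X
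\]
by partial summation.

Put \(Q=2X^{3/4}\), and let \(\alpha=a/q+\beta\) with \((a,q)=1\),
\(q\leq Q\), and \(|\beta|\leq1/(qQ)\). Then \(|d\beta|\leq1/(2q)\) for
all \(d\leq X^{3/4}\). If \(q\nmid d\), it follows that
\(\|d\alpha\|\geq\frac12\|ad/q\|\), so these \(d\) contribute
\(O((X^{3/4}+q)\log^2X)\) in total. If \(q\mid d\), then
\(A_d(\alpha)=A_d(\beta)\) and \(\|d\beta\|=d|\beta|\). Therefore
\begin{equation}\label{eq:Wq}
 S(\alpha)=W_q(\beta)+B(\alpha)+O(X^{3/4+\eta}),\qquad
 W_q(\beta)=\sum_{\substack{d\leq X^{3/4}\\q\mid d}}A_d(\beta)
   \ll\frac{X^{1+\eta}}{q(1+X|\beta|)}.
\end{equation}
Note that \(W_q(\beta)\) does not depend on \(a\).

Let \(\MM\subset\TT\) be the union of the disjoint arcs
\(|\alpha-a/q|\leq1/(qQ)\) with \(q\leq X^{1/4}\) and \((a,q)=1\).
Set \(W(a/q+\beta)=W_q(\beta)\) on these arcs and \(W=0\) elsewhere.
For \(\alpha\notin\MM\), Dirichlet's theorem gives an approximation as
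above with \(q>X^{1/4}\), and then \(W_q(\beta)\ll X^{3/4+\eta}\).
So \eqref{eq:Wq}, together with Parseval's identity for \(S\), yields
\begin{equation}\label{eq:norms}
 \|S-W-B\|_\infty\ll X^{3/4+\eta},\qquad
 \|S\|_2+\|W\|_2\ll X^{1/2+\eta}.
\end{equation}

\subsection{The main term}

We need an asymptotic formula for \(S\) only on very small arcs.
Put \(P=X^{(1-\theta)/6}\leq X^{1/12}\), and let \(\NN\subset\MM\) be
the union of the arcs \(|\alpha-a/q|\leq P/X\) with \(q\leq P\) and
\((a,q)=1\). In terms of Ramanujan's sum \(c_q(n)\), the singular series
for even \(n\) is
\[
 \SSS(n)=\sum_{q\geq1}\frac{\mu(q)^2c_q(n)}{\varphi(q)^2}
 =\prod_{p\mid n}\Bigl(1+\frac1{p-1}\Bigr)
  \prod_{p\nmid n}\Bigl(1-\frac1{(p-1)^2}\Bigr)\geq1 .
\]

\begin{lemma}\label{lem:mainterm}
Uniformly for even \(n\) with \(2\leq n\leq X\),
\[
 R(n)=\SSS(n)n+\int_{\TT\setminus\NN}
   \bigl(S(\alpha)^2-W(\alpha)^2\bigr)e(-n\alpha)\dd\alpha
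   +O(X^{1+\eta}/P).
\]
\end{lemma}

\begin{proof}
Since \(|c_q(n)|\leq(q,n)\), for \(Y\geq1/2\) we have
\begin{equation}\label{eq:tail}
 \sum_{q>Y}\frac{|c_q(n)|}{\varphi(q)^2}
 \ll\sum_{d\mid n}d\sum_{\substack{q>Y\\d\mid q}}q^{-2+\eta}
 \ll\tau(n)Y^{-1+\eta}.
\end{equation}
On \(\NN\), equation \eqref{eq:psi}, orthogonality of characters, and
partial summation give
\[
 S(a/q+\beta)=\frac{\mu(q)}{\varphi(q)}T(\beta)+O(P^2X^{\theta+\eta}),
 \qquad T(\beta)=\sum_{k\leq X}e(k\beta).
\]
The measure of \(\NN\) is \(O(P^3/X)\), and
\(\int_{|\beta|\leq P/X}T(\beta)^2e(-n\beta)\dd\beta=n+O(X/P)\) because
\(T(\beta)\ll\|\beta\|^{-1}\). Hence, by \eqref{eq:tail} and the choice
of \(P\),
\begin{align*}
 \int_\NN S(\alpha)^2e(-n\alpha)\dd\alpha
 &=\sum_{q\leq P}\frac{\mu(q)^2c_q(n)}{\varphi(q)^2}
    \bigl(n+O(X/P)\bigr)+O(P^5X^{\theta+\eta})\\
 &=\SSS(n)n+O(X^{1+\eta}/P).
\end{align*}
Next, as \(W_q\) is independent of \(a\),
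\[
 \int_{\TT\setminus\NN}W(\alpha)^2e(-n\alpha)\dd\alpha
 =\sum_{q\leq X^{1/4}}c_q(n)\int W_q(\beta)^2e(-n\beta)\dd\beta,
\]
where \(|\beta|\leq1/(qQ)\), and also \(|\beta|>P/X\) if \(q\leq P\).
By \eqref{eq:Wq}, the inner integral is \(O(X^{1+\eta}/(Pq^2))\) for
\(q\leq P\) and \(O(X^{1+\eta}/q^2)\) for \(q>P\).
By \eqref{eq:tail}, the total is \(O(X^{1+\eta}/P)\).
\end{proof}

\subsection{The bilinear estimate}

The remaining ingredient is proved in Section~\ref{sec:bilinear}.

\begin{proposition}\label{prop:bilinear}
Fix \(0<\delta<1/4\) and put \(\Delta=X^\delta\). For every
\(g\in L^2(\TT)\),
\begin{equation}\label{eq:bilinear}
 \int_\TT B(\alpha)g(\alpha)\dd\alpha\ll
 X^{1/2+\eta}\Delta^{\theta-1}\|g\|_2+X^{3/4+\eta}\Delta\|g\|_1 .
\end{equation}
\end{proposition}

The first term saves a small power over the bound from Parseval's
identity. The second is what a pointwise bound of about \(X^{3/4}\)
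would give.

\section{Proof of Theorem~\ref{thm:main}}

Let \(\mathcal E\) be the set of even \(n\in(X/2,X]\) that are not sums
of two primes, and let \(Z=|\mathcal E|\). For \(n\in\mathcal E\),
each nonzero term of \(R(n)\) involves a proper prime power, so
\(R(n)\ll X^{1/2+\eta}\). Since \(\SSS(n)n\geq X/2\), the integral in
Lemma~\ref{lem:mainterm} then has real part at most \(-X/3\).
Summing over \(\mathcal E\), we find that
\[
 \frac{XZ}3\leq\Bigl|\int_\TT(S-W)g\Bigr|,\qquad
 g(\alpha)=\mathbf 1_{\TT\setminus\NN}(\alpha)
   \bigl(S(\alpha)+W(\alpha)\bigr)\sum_{n\in\mathcal E}e(-n\alpha).
\]
The sum over \(\mathcal E\) is at most \(Z\) in modulus and has
\(L^2\)-norm \(Z^{1/2}\). By \eqref{eq:norms} and Cauchy's inequality,
\[
 \|g\|_2\ll X^{1/2+\eta}Z,\qquad \|g\|_1\ll X^{1/2+\eta}Z^{1/2}.
\]
Now \eqref{eq:norms} and Proposition~\ref{prop:bilinear} give
\[
 XZ\ll X^{1-\delta(1-\theta)+\eta}Z+X^{5/4+\delta+\eta}Z^{1/2}.
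\]
Take \(\eta<\delta(1-\theta)\). For large \(X\) the first term on the
right is absorbed by the left side, leaving \(Z\ll X^{1/2+4\delta}\).
The theorem follows on choosing \(\delta\leq\varepsilon/4\) and adding
the bounds for \(X,X/2,X/4,\dots\).
Corollary~\ref{cor:OAI} is the case \(\theta=7/8\).\qed

\section{Proof of the bilinear estimate}\label{sec:bilinear}

In this section \(X^{1/4}\leq M\leq X^{1/2}\) and \(N=X/M\).
We now apply Dirichlet's theorem at the scale \(\sqrt X\), and
represent each point of \(\TT\) by a real number
\begin{equation}\label{eq:dirichlet}
 \alpha=\frac aq+\beta,\qquad 0\leq a<q\leq\sqrt X,\qquad(a,q)=1,
 \qquad|\beta|\leq\frac1{q\sqrt X}.
\end{equation}
Taking the least possible \(q\) makes \(a,q,\beta\) measurable
functions of \(\alpha\). The data attached to a second point
\(\alpha'\) are written \(a',q',\beta'\).

\subsection{A lattice-point count}

We use a weak form of an inequality of Blichfeldt \cite{Bl}.
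\emph{If a bounded convex set \(\mathcal C\subset\RR^j\) contains \(J\)
points of a lattice of covolume \(D\), not all in one affine
hyperplane, then}
\begin{equation}\label{eq:blichfeldt}
 J\leq(j+1)!\,\operatorname{vol}(\mathcal C)/D.
\end{equation}
To see this, triangulate the convex hull of the points, using all of
them as vertices. Each simplex has \(j+1\) vertices and volume at
least \(D/j!\).

\begin{lemma}\label{lem:lattice}
For any \(\alpha,\alpha'\) as in \eqref{eq:dirichlet}, there are
\(O(\Delta M^2/\sqrt X)\) triples \((m,m',k)\in\ZZ^3\) with
\[
 m,m'\sim M,\qquad \gcd(m,m')\leq\Delta,\qquad
 |\alpha m-\alpha'm'-k|\leq\frac\Delta N,\qquad
 k\neq\frac{am}q-\frac{a'm'}{q'}.
\]
\end{lemma}

\begin{proof}
As \(\Delta/N<1/2\), the pair \((m,m')\) determines \(k\).
If all the pairs that occur are proportional, each is determined by its
greatest common divisor. There are then at most
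\(\Delta\leq\Delta M^2/\sqrt X\) of them. So suppose that the pairs
span \(\RR^2\).

The triples, together with the origin, lie in the convex set
\[
 |x|,|x'|\leq2M,\qquad|\alpha x-\alpha'x'-z|\leq\Delta/N,
\]
of volume \(32\Delta M^2/N\leq32\Delta M^2/\sqrt X\). If they span
\(\RR^3\), we are done by \eqref{eq:blichfeldt}.

Otherwise they lie in a plane \(hx-h'x'=Dz\), where \(h,h',D\) are
integers with \(D\geq1\) and \(\gcd(h,h',D)=1\). The pairs \((m,m')\)
and the origin then belong to the lattice \(hx\equiv h'x'\pmod D\), of
covolume \(D\), and to the convex set
\[
 |x|,|x'|\leq2M,\qquad
 |(\alpha-h/D)x-(\alpha'-h'/D)x'|\leq\Delta/N .
\]
The last condition of the lemma rules out
\((h/D,h'/D)=(a/q,a'/q')\); by symmetry, let \(h/D\neq a/q\).
By \eqref{eq:blichfeldt}, the number of pairs is
\[
 \ll\frac MD\min\Bigl(M,\frac{\Delta}{N|\alpha-h/D|}\Bigr)
 \ll\frac{\Delta M^2}{D+X|D\alpha-h|}.
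\]
The last denominator is at least \(\sqrt X\), because
\[
 1\leq|aD-hq|\leq D|q\alpha-a|+q|D\alpha-h|
  \leq\frac{D+X|D\alpha-h|}{\sqrt X}.\qedhere
\]
\end{proof}

\subsection{A mean square for one modulus}

For a function \(F\) on \((\ZZ/r\ZZ)^\times\times\RR\), write
\(\|F\|^2=\sum_c\int_\RR|F(c,y)|^2\dd y\). Here and below, \(c\) runs
over the reduced residues modulo \(r\), and \(\bar\ell\) is the inverse
of \(\ell\) modulo \(r\).

\begin{lemma}\label{lem:mellin}
Let \(r\mid q\) and \(1\leq q,Y\leq X\). Suppose that each
\(F(c,\cdot)\) is the Fourier transform of an \(L^2\) function
supported in \([-1,1]\). Then
\[
 \sum_c\int_{|y|\leq2X/Y}
 \Bigl|\sum_{\substack{\ell\sim Y\\(\ell,q)=1}}
   \mu(\ell)F(c\bar\ell,\ell y)\Bigr|^2\dd y
 \ll X^\eta Y^{2\theta-1}\|F\|^2 .
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to treat \(y>0\). Since \(\ell y\leq4X\), we may
replace \(F\) by \(F_0(c,y)=v(y/X)F(c,y)\), where \(v\) is a fixed
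smooth function of compact support equal to one on \([0,4]\). The
support condition gives \(\|\partial_yF\|\leq2\pi\|F\|\), so
\begin{equation}\label{eq:F0}
 \|F_0\|+X^{-1}\|y\,\partial_yF_0\|\ll\|F\|.
\end{equation}
For \(\chi\bmod r\) and \(t\in\RR\), put
\[
 \widetilde F_0(\chi,t)=\sum_c\chi(c)\int_0^\infty
    F_0(c,y)y^{-1/2+it}\dd y .
\]
By Plancherel's theorem in the variable \(\log y\), this transform is
\(\sqrt{2\pi\varphi(r)}\) times an isometry on
\(L^2((\ZZ/r\ZZ)^\times\times(0,\infty))\). It turns \(y\,\partial_y\)
into multiplication by \(-(1/2+it)\). It turns the sum over \(\ell\)
into multiplication by
\[
 \sum_{\substack{\ell\sim Y\\(\ell,q)=1}}
   \mu(\ell)\chi(\ell)\ell^{-1/2-it}
 \ll X^\eta Y^{\theta-1/2}\Bigl(1+\frac{|t|}X\Bigr),
\]
where we used partial summation and \eqref{eq:mu} for the character
modulo \(q\) induced by \(\chi\). Extending the integral to all \(y>0\)
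and applying \eqref{eq:F0} proves the lemma.
\end{proof}

\subsection{Completion of the proof}

\paragraph{Cauchy's inequality and Poisson summation.}
Replace \(g\) by its convolution with
\(\sum_{1\leq k\leq X}e(-k\alpha)\). This leaves \(\int Bg\) unchanged,
does not increase \(\|g\|_2\), and increases \(\|g\|_1\) by a factor
\(O(\log X)\) at most. Now \(\int g(\alpha)e(k\alpha)\dd\alpha=0\) for
\(k>X\), so the condition \(mn\leq X\) in \eqref{eq:B} can be dropped.
It is therefore enough to prove the bound \eqref{eq:bilinear} for each
of the \(O(\log X)\) sums
\[
 \sum_{n\leq N}b(n)\int_\TT g(\alpha)
   \sum_{m\sim M}\mu(m)e(\alpha mn)\dd\alpha,
 \qquad M=2^jX^{1/4}<X^{1/2},\quad j\geq0.
\]
For given \(\alpha\), at most \(2\Delta\tau(q)\) values \(m\sim M\) have
\((m,q)>M/\Delta\). They contribute \(O(X^\eta N\Delta\|g\|_1)\), which
is acceptable as \(N\leq X^{3/4}\). What remains is
\(\sum_{n\leq N}b(n)u(n)\), with
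\[
 u(n)=\int_\TT g(\alpha)
  \sum_{\substack{m\sim M\\(m,q)\leq M/\Delta}}
  \mu(m)e(\alpha mn)\dd\alpha .
\]

Fix a smooth \(w\geq0\), supported in \([-2,2]\), with \(w\geq1\) on
\([-1,1]\) and with nonnegative Fourier transform. The convolution
square of a suitable even bump function will do. Then, for every
\(A>0\),
\[
 0\leq K(\xi):=\int_\RR w(y/N)e(\xi y)\dd y\ll_A N(1+N|\xi|)^{-A}.
\]
Put \(\Sigma=\sum_{n\in\ZZ}w(n/N)|u(n)|^2\). Cauchy's inequality gives
\(|\sum_{n\leq N}b(n)u(n)|^2\ll X^\eta N\Sigma\). As \(MN=X\), it
suffices to prove
\begin{equation}\label{eq:goal}
 \Sigma\ll X^\eta M\bigl(\Delta^{2\theta-2}\|g\|_2^2
      +\Delta\sqrt X\,\|g\|_1^2\bigr).
\end{equation}
By Poisson summation in \(n\),
\[
 \Sigma=\iint g(\alpha)\overline{g(\alpha')}
   \sum_{m,m'}\mu(m)\mu(m')\sum_{k\in\ZZ}K(\alpha m-\alpha'm'-k)
   \dd\alpha\dd\alpha',
\]
where \(m,m'\sim M\) and \((m,q),(m',q')\leq M/\Delta\).
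Let \(\Sigma_0\) collect the \emph{exact} terms, those with
\(k=am/q-a'm'/q'\). Divide the other terms into \(\Sigma_1\), where
\(\gcd(m,m')\leq\Delta\), and \(\Sigma_2\), where \(\gcd(m,m')>\Delta\).

\paragraph{Small common divisors.}
Fix \(\alpha,\alpha'\). If \(A\) is large in terms of \(\delta\), the
values of \(K\) with \(|\alpha m-\alpha'm'-k|>\Delta/N\) sum to
\(O(1)\). The other terms of \(\Sigma_1\) are counted by
Lemma~\ref{lem:lattice}, and each has \(K\ll N\). Hence
\begin{equation}\label{eq:S1}
 \Sigma_1\ll N\frac{\Delta M^2}{\sqrt X}\|g\|_1^2
   =M\Delta\sqrt X\,\|g\|_1^2 .
\end{equation}

\paragraph{Large common divisors.}
Put \(f(j)=\int_\TT|g(\alpha)|e(j\alpha)\dd\alpha\), so that
\(f(0)=\|g\|_1\) and \(\sum_j|f(j)|^2=\|g\|_2^2\).
Take absolute values in \(\Sigma_2\). Since \(K\geq0\), we may drop the
conditions involving \(q,q'\) and then undo the Poisson summation:
\[
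 |\Sigma_2|\leq\sum_{\substack{m,m'\sim M\\\gcd(m,m')>\Delta}}
   \sum_{n\in\ZZ}w(n/N)f(mn)\overline{f(m'n)} .
\]
Each \(m\) occurs with at most \(2\tau(m)M/\Delta\) values of \(m'\).
Using \(2|zz'|\leq|z|^2+|z'|^2\), and then the divisor bound for
\(0<|mn|\leq4X\), we obtain
\begin{equation}\label{eq:S2}
 \Sigma_2\ll\frac{X^\eta M}{\Delta}\sum_{m\sim M}\sum_{|n|\leq2N}|f(mn)|^2
 \ll\frac{X^\eta M}{\Delta}\bigl(M\|g\|_1^2+\|g\|_2^2\bigr).
\end{equation}

\paragraph{The exact terms.}
Define \(G_{a/q}(y)=\int g(a/q+\beta)e(\beta y)\dd\beta\), integrating
over the points assigned to \(a/q\) in \eqref{eq:dirichlet}.
Put \(\gamma_q=\sum_a\int_\RR|G_{a/q}(y)|^2\dd y\). By Plancherel's
theorem, \(\sum_q\gamma_q=\|g\|_2^2\).

An exact term occurs precisely when \(am/q\) and \(a'm'/q'\) are
congruent modulo one to the same reduced fraction \(c/r\), and its
kernel is \(K(\beta m-\beta'm')\). Inserting the definition of \(K\)
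therefore gives
\[
 \Sigma_0=\sum_r\sum_c\int_\RR w(y/N)
  \Bigl|\sum_{\substack{a/q,\ m\sim M\\(m,q)\leq M/\Delta\\
                        am/q\equiv c/r\ (\mathrm{mod}\ 1)}}
   \mu(m)G_{a/q}(my)\Bigr|^2\dd y .
\]
Sort the inner sum by \(d=(m,q)\). Then \(q=dr\) and \(m=d\ell\), where
\((\ell,r)=1\) and \(a\equiv c\bar\ell\pmod r\). Also
\(\mu(m)=\mu(d)\mu(\ell)\) if \((\ell,d)=1\), and \(\mu(m)=0\)
otherwise. So the inner sum equals
\[
 \sum_{\substack{d\leq M/\Delta\\dr\leq\sqrt X}}\mu(d)
 \sum_{\substack{\ell\sim M/d\\(\ell,dr)=1}}
   \mu(\ell)F_{d,r}(c\bar\ell,\ell y),
 \qquad
 F_{d,r}(c,y)=\sum_{\substack{0\leq a<dr,\ (a,dr)=1\\
                      a\equiv c\ (\mathrm{mod}\ r)}}G_{a/(dr)}(d\cdot y).
\]
The sum defining \(F_{d,r}\) has at most \(d\) terms, while dilation by
\(d\) divides a squared \(L^2\)-norm by \(d\). Hence
\(\|F_{d,r}\|^2\leq\gamma_{dr}\). Moreover \(|d\beta|\leq1\), and
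\(|y|\leq2X/M\) on the support of \(w(y/N)\). Thus
Lemma~\ref{lem:mellin} applies with \(q=dr\) and \(Y=M/d\geq\Delta\).
Using Cauchy's inequality in the form
\(|\sum_{d\leq X}z_d|^2\ll\log X\sum_dd|z_d|^2\), we conclude that
\begin{equation}\label{eq:S0}
 \Sigma_0\ll X^\eta\sum_{d\leq M/\Delta}\sum_r
    d\Bigl(\frac Md\Bigr)^{2\theta-1}\gamma_{dr}
 \leq X^\eta M\Delta^{2\theta-2}\sum_{q\leq\sqrt X}\tau(q)\gamma_q
 \ll X^\eta M\Delta^{2\theta-2}\|g\|_2^2 .
\end{equation}

Since \(M\leq\sqrt X\) and \(\Delta^{-1}\leq\Delta^{2\theta-2}\), the
bounds \eqref{eq:S1}, \eqref{eq:S2}, and \eqref{eq:S0} imply
\eqref{eq:goal}. This proves Proposition~\ref{prop:bilinear}.\qed

\section{Comparison with the earlier proofs}

The deduction of the exponent \(7/12\) in \cite{PA} is brief because
two substantial theorems carry it. Pintz's formula \cite{P1} evaluates
major arcs with denominators almost up to \(X^{4/9}\). It rests on
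generalized singular series and on several zero-density theorems,
including log-free ones. The minor-arc bound of \cite{MPR} uses
Heath-Brown's identity, the fourth moment of \(L\)-functions, an
extension to characters of the Guth--Maynard large-values theorem
\cite{GM}, and a case analysis of the possible factorizations.

Li and Liu \cite{LL} treat major arcs with denominators almost up to
\(X^{9/20}\) by a density theorem of Heath-Brown \cite{HB}. They bound
the fourth moment on the minor arcs through estimates for the energy
of sets of large values. That fourth-moment theorem, and the
logarithmic precision it gives, are not reproved here.

Sections~\ref{sec:arcs}--\ref{sec:bilinear} need none of these tools.
The prime sum is evaluated only for \(q\leq X^{(1-\theta)/6}\), where
\eqref{eq:psi} suffices. Proposition~\ref{prop:bilinear} then replaces
both the treatment of large major arcs and the minor-arc theorem.
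The value of \(\theta\) affects only the term that is absorbed in the
final inequality, which is why it does not appear in the exponent.

\section{AI-use declaration and attribution}

This paper was written by Claude, an AI system made by Anthropic.
It has been neither refereed nor formally verified.

Factoring \(S^2-W^2\) and estimating one factor in mean square goes back
to Hardy and Littlewood \cite{HL}, and is also used in
\cite[Section~4]{PA}. Section~\ref{sec:arcs}, apart from
Proposition~\ref{prop:bilinear}, is standard circle-method material.
Keeping the frequencies inside Cauchy's inequality is the
Hal\'asz--Montgomery method \cite{Mon}. The closest antecedent of
Lemma~\ref{lem:lattice} known to us is Maynard's treatment of bilinear
sums in \cite{May}. There too, a pair of frequencies leads to lattice
points in a thin region of \(\RR^3\), and planes and lines are treated
separately. The step we have not seen elsewhere is to identify the one
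significant plane with the congruence \(am/q\equiv a'm'/q'\pmod1\), and
to estimate its contribution with the signs \(\mu(m)\) retained.

\end{document}
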